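\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathbf T}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newlist{longlist}{enumerate}{1}
\setlist[longlist]{label=(\roman*),leftmargin=*,nosep}

\begin{document}

\title[Sharp return probability on Bienaym\'e--Galton--Watson trees]{Sharp return probability on Bienaym\'e--Galton--Watson trees and the Lifshits constant of sparse Erd\H{o}s--R\'enyi random graphs}
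\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the annealed return probability of the simple random walk on a supercritical Bienaym\'e--Galton--Watson tree up to polynomial factors. Whenever the offspring distribution allows leaves or linear pieces, it equals $\exp(-\frac32\kappa^{2/3}t^{1/3}+O(\ln t))$ at even times $t$, with $\kappa$ an explicit integral. No moment assumption is made. This solves an open problem of Heydenreich, M\"uller and Terveer. The proof views a closed walk from its vertex of maximal local time and estimates the decay of the local times away from this vertex.

As an application, we find the exact constant in the Lifshits tail of the graph Laplacian on Erd\H{o}s--R\'enyi random graphs for every mean degree different from one.
\end{abstract}

\subjclass[2020]{05C81; 60K37; 60J80}
\keywords{Bienaym\'e--Galton--Watson tree, return probability, local times, Erd\H{o}s--R\'enyi random graph, Lifshits tails}
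\maketitle

\section{Introduction}

We fix the setting, state our two theorems and compare them with earlier work.

\subsection{Return probability on Bienaym\'e--Galton--Watson trees}
Let $\mu$ be a probability measure on $\N_0$ with generating function $f(s):=\sum_k\mu(k)s^k$ and mean in $]1,\infty]$. We write $\P^*_\mu$ for the law of the Bienaym\'e--Galton--Watson tree (BGWT) $\T$ with offspring distribution $\mu$. Its root is $o$, and its vertices carry Ulam--Harris labels from $\mathcal X:=\bigcup_{k\ge0}\N^k$. The extinction probability is $\Lambda<1$, and $\P_\mu$ is the law conditioned on $|\T|=\infty$. The corresponding expectations are $\E^*_\mu$ and $\E_\mu$. Under $P_x^\T$, the process $(X_t)_{t\in\N_0}$ is the simple random walk on $\T$ started at $x$.

If $\mu(0)=\mu(1)=0$, the annealed return probability decays exponentially \cite{Piau}. We consider the complementary case
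\begin{equation}\label{eq:ass}
\mu(0)+\mu(1)>0 .
\end{equation}
Here the best known estimates are
\begin{equation}\label{eq:old}
\exp(-c't^{1/3})\le\E_\mu\big[P_o^\T(X_t=o)\big]\le\exp(-ct^{1/3})\qquad\text{for even }t,
\end{equation}
with unspecified constants $c,c'>0$. The lower bound goes back to Piau \cite{Piau}. Heydenreich, M\"uller and Terveer \cite[Thm.~1.1]{HMT} proved the upper bound, also for arbitrary end points, when $\mu$ has a finite mean. They asked whether the two constants can be matched asymptotically \cite[Rem.~1.2(v)]{HMT}.

To state the answer, we put $\theta_*:=\ln\sup_{0<s<1}s/f(s)\in\,]0,\infty[$ and, for $\theta\in[0,\theta_*]$,
\begin{equation}\label{eq:hpsi}
h(\theta):=\E^*_\mu\big[\e^{\theta|\T|};\,|\T|<\infty\big],\qquad
\psi(\theta):=-\theta-\ln f'\big(h(\theta)\big).
\end{equation}
The number $h(\theta)$ is the smallest non-negative solution of $h=\e^\theta f(h)$, and $\psi$ decreases to $\psi(\theta_*)=0$. We define
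\begin{equation}\label{eq:kappa}
\kappa:=\kappa(\mu):=2\int_0^{\sqrt{\theta_*}}\sqrt{\psi(x^2)}\,dx .
\end{equation}

\begin{thm}\label{thm:return}
Assume that $\mu$ has mean in $]1,\infty]$ and satisfies \eqref{eq:ass}. Then there is a constant $C>0$ such that
\begin{equation}\label{eq:upper}
\E_\mu\big[P_o^\T(X_t=x)\big]\le t^{C}\exp\big(-\tfrac32\kappa^{2/3}t^{1/3}\big)
\end{equation}
for every $t\ge2$ and every $x\in\mathcal X$, and
\begin{equation}\label{eq:lower}
\E_\mu\big[P_o^\T(X_t=o)\big]\ge t^{-C}\exp\big(-\tfrac32\kappa^{2/3}t^{1/3}\big)
\end{equation}
for every even $t\ge2$.
\end{thm}

\begin{rems}
\begin{longlist}
\item Theorem~\ref{thm:return} matches the constants in \eqref{eq:old}, bounds the error in the exponent by $O(\ln t)$ and removes the moment assumption. We do not determine the polynomial prefactor.
\item Before \cite{HMT}, the power $t^{1/3}$ in the upper bound was known for trees without leaves \cite{Piau} and for finitely supported $\mu$ \cite{MS}. The proofs in \cite{MS,HMT} build on Vir\'ag's method of anchored expansion \cite{Virag}. We use no isoperimetric estimates.
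\item If $\mu(0)=0$, then $h=0$ and $\kappa=\frac\pi2\ln(1/\mu(1))$. The lower bound comes from a bare path starting at the root. If $\mu(0)>0$, it comes from a path decorated with finite trees that get heavier towards its far end.
\item The closest earlier work on the constant is in the physics literature. Following Bray and Rodgers \cite{BR}, Samukhin, Dorogovtsev and Mendes \cite{SDM} studied a continuous-time walk on the configuration model. By a formal asymptotic analysis they obtained laws of the form $t^{\eta}\exp(-3(a/2)^{2/3}t^{1/3})$ and the corresponding Lifshits tails. Their integral equation has the same Bessel kernel as our operator $K$ below. We claim the rigorous bounds, not the prediction of such laws.
\item The branching structure of local times is of Ray--Knight type, see \cite{KKS} and, for BGWTs, \cite{AdR}. The comparison function in Lemma~\ref{lem:decay} is modelled on Agmon's decay estimates \cite{Agmon}.
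\end{longlist}
\end{rems}

\subsection{Empirical eigenvalue distribution of the Laplacian on \ER{} random graphs}
Let $\lambda>0$. The averaged empirical eigenvalue distribution of the graph Laplacian $\Delta$ on the \ER{} random graph $\mathcal G(N,\lambda/N)$ converges weakly, as $N\to\infty$, to the density-of-states measure
\begin{equation}\label{eq:dos}
\sigma_\lambda=\E^*_{\Poi(\lambda)}\big[\langle\delta_o,\1_\bullet(\Delta_\T)\delta_o\rangle\big],
\end{equation}
see \cite[Sect.~1.2]{HMT}. Its behaviour near zero is governed by the area
\[
A_\lambda:=\operatorname{area}\big\{(x,y)\in\R^2:\ x^2+y^2+\e^{-y^2}\le\lambda-\ln\lambda\big\}.
\]

\begin{thm}\label{thm:lifshits}
Let $\lambda\neq1$. Put $\kappa_\lambda:=A_\lambda$ if $\lambda<1$ and $\kappa_\lambda:=A_\lambda/2$ if $\lambda>1$. Then there are $C,E_0>0$ such that
\[
E^{C}\exp(-\kappa_\lambda E^{-1/2})\le\sigma_\lambda(\,]0,E])\le E^{-C}\exp(-\kappa_\lambda E^{-1/2})
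\]
for every $E\in\,]0,E_0]$.
\end{thm}

\begin{rems}
\begin{longlist}
\item Bounds with non-matching constants are due to Khorunzhiy, Kirsch and M\"uller \cite{KKM} for $\lambda<1$ and to \cite{HMT} for $\lambda>1$. The case $\lambda=1$ is not treated here.
\item For $\lambda>1$, the dual parameter $\lambda\Lambda<1$ has the same area $A_\lambda$. The constants differ by a factor $2$, because a small eigenvalue needs two traps in a finite cluster but only one in the giant cluster. The heuristic constant of \cite{BR}, as recorded in \cite[Rem.~2.6(v)]{KKM}, is invariant under duality and so cannot be exact in general.
\end{longlist}
\end{rems}

\subsection{Organisation of the paper}
Section~\ref{sec:prop} collects facts on BGWTs. Section~\ref{sec:local} introduces the field of local times and contains the two main estimates. Theorem~\ref{thm:return} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:lifshits} in Section~\ref{sec:lifshits}. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\mu$ and may change from line to line.

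\section{Properties of BGWTs}\label{sec:prop}

We begin with the functions in \eqref{eq:hpsi}. By \eqref{eq:ass}, we have $0<f'(\Lambda)<1$. Put $\tau:=h(\theta_*)$. If $\mu(0)>0$, then $\tau\in\,]\Lambda,1[$ is the maximiser of $s/f(s)$, so that $\tau f'(\tau)=f(\tau)$. If $\mu(0)=0$, then $h=0$, $\tau=0$ and $\theta_*=\ln(1/\mu(1))$. In both cases $\psi(\theta_*)=0$.

Expanding $h$ gives
\begin{equation}\label{eq:cm}
\e^{-\psi(\theta)}=\e^\theta f'(h(\theta))=\sum_{m\ge1}c_m\e^{\theta m}
\end{equation}
with $c_m\ge0$. Hence $\psi$ is continuous, concave and strictly decreasing. The function $\varphi(\theta):=f(h(\theta))=\e^{-\theta}h(\theta)$ is a power series in $\theta$ with non-negative coefficients, and $\varphi(0)=\Lambda$. We have $\psi(\theta)=\theta_*-\theta+\ln[f'(\tau)/f'(h(\theta))]$, and $f''/f'\ge c$ on $[\Lambda,\tau]$ if $\mu(0)>0$. Therefore
\begin{equation}\label{eq:psi}
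\psi(\theta)\ge\theta_*-\theta,\qquad\varphi(\theta_*)-\varphi(\theta)\le C\psi(\theta).
\end{equation}

Next we consider the size of finite trees. Since $h(\theta_*)\le1$,
\begin{equation}\label{eq:tail}
\P^*_\mu(m\le|\T|<\infty)\le\e^{-\theta_*m}.
\end{equation}
Suppose that $\mu(0)>0$. The Otter--Dwass formula \cite{Dwass} states that $m\,\P^*_\mu(|\T|=m)$ is the coefficient of $s^{m-1}$ in $f(s)^m$. The law $\mu(k)\tau^k/f(\tau)$ has mean one and finite variance, and the local limit theorem for it yields
\begin{equation}\label{eq:otter}
\P^*_\mu(|\T|=m)\ge c\,m^{-3/2}\e^{-\theta_*m}
\end{equation}
for all large $m$ with $m\equiv1$ modulo $\gcd\{k:\mu(k)>0\}$.

Finally, we describe the tree as seen from one of its edges. Given $j\ge0$ and $k_0,\dots,k_j\ge1$, take a path $y_0,\dots,y_j$ and join $k_i-1$ independent BGWTs to $y_i$. Root the resulting tree at $y_0$ and mark $y_j$. Let $\M$ be the sum of the laws of these marked trees over all $j$ and $(k_i)$, with weights $\prod_ik_i\mu(k_i)$.

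For $x\in\T\setminus\{o\}$, let $\T_x$ be the subtree of descendants of $x$. Let $\T^x:=\T\setminus\T_x$, rooted at the parent $x^-$ of $x$ and marked at $o$. Every non-negative function $\Psi$ of isomorphism classes satisfies
\begin{equation}\label{eq:reroot}
\E^*_\mu\sum_{x\in\T\setminus\{o\}}\Psi(\T_x,\T^x)=\int\Psi\;d(\P^*_\mu\otimes\M).
\end{equation}
Indeed, an ancestor of $x$ has $k$ children with probability $\mu(k)$, there are $k$ choices for the child leading to $x$, and the other children carry independent BGWTs.

\section{Local times and consequences}\label{sec:local}

This section prepares the upper bound. We define two generating functions of local times and estimate them by comparison with explicit supersolutions.

\subsection{The field of local times}
For $N\in\N$, let $\Gamma_N$ be the law with density $\ell^{N-1}\e^{-\ell}/(N-1)!$ on $]0,\infty[$. This density is at most $1$. Let $\Gamma_0$ be the unit mass at $0$.

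The construction depends on an integer $n$, which will cap the local times, and on a constant $M\ge1$, which is fixed in Lemma~\ref{lem:decay}. We define $n_*>n$ as the unique solution of
\begin{equation}\label{eq:nstar}
M^2n/(n_*-n)^2=\psi(\theta_*n/n_*)
\end{equation}
and put
\[
\eps:=\eps_n:=\theta_*/n_*,\qquad z:=1+\eps,\qquad\eta:=\eps^3 .
\]
By \eqref{eq:psi} and \eqref{eq:nstar}, $n_*/n\to1$ and $n_*-n\to\infty$ as $n\to\infty$. For $\ell\in[0,n]$ we abbreviate $\theta:=\eps\ell$, $\psi:=\psi(\eps\ell)$ and $v:=v(\ell):=\ell/(n_*-\ell)^2$. Monotonicity and \eqref{eq:psi} give
\begin{equation}\label{eq:v}
M^2v(\ell)\le M^2v(n)\le\psi,\qquad\psi\ge\eps(n_*-\ell),\qquad\psi v\ge\frac{\eps\ell}{n_*-\ell}\ge\frac{\eps^2\ell}{\theta_*}.
\end{equation}

\begin{defn}
Let $S$ be a locally finite rooted tree and $\ell\in[0,n]$.
\begin{longlist}
\item $Q^S_\ell$ is the law of the following field. The root has local time $\ell$. Given the local time $\ell_x$ of $x$, the children $y$ of $x$ independently receive $N_y\sim\Poi(\ell_x)$ and then $\ell_y\sim\Gamma_{N_y}$.
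\item We set $Z:=z^{\sum_yN_y}$ if all $\ell_x$ are at most $n$ and only finitely many are positive. Otherwise $Z:=0$.
\item We set $F_0(\ell):=\E^*_\mu Q^\T_\ell[Z]$ and $F_1(\ell):=\int Q^S_\ell[Z;\ell_{\rm mark}>0]\,d\M(S)$. The functions $B_0$ and $B_1$ are defined in the same way, with the additional requirement that $\ell_x=0$ for at least one vertex $x$.
\item Finally, $F:=F_0+\eta F_1$ and $B:=B_0+\eta B_1$.
\end{longlist}
\end{defn}

Functions on $[0,n]$ are extended by zero. One step of the field is described by
\begin{equation}\label{eq:K}
(Kg)(\ell):=\sum_{N\ge0}z^N\e^{-\ell}\frac{\ell^N}{N!}\int g\,d\Gamma_N=\e^{\theta}\,\mathsf E[g(Y)],
\end{equation}
where $Y$ is the sum of $\Poi(z\ell)$ many independent standard exponential variables. For large $n$,
\begin{equation}\label{eq:mom}
\mathsf E[Y-\ell]=\eps\ell,\qquad\mathsf E[(Y-\ell)^2]=2z\ell+\eps^2\ell^2\le3\ell .
\end{equation}

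We have $F(0)=B(0)=1$ and $B\le F$. On $]0,n]$, a decomposition at the root gives
\begin{align*}
F_0&=f(KF_0),&B_0&\le f'(KF_0)KB_0,\\
F_1&=f'(KF_0)(1+KF_1),&B_1&\le f''(KF_0)(1+KF_1)KB_0+f'(KF_0)KB_1 .
\end{align*}
The inequalities are union bounds over the child whose subtree contains a zero. The power series $f,f',f''$ are allowed to take the value $\infty$.

Let $F^{(j)}$ and $B^{(j)}$ be the contributions of fields that vanish from generation $j$ on. They start from $F^{(0)}=B^{(0)}=\1_{\{0\}}$ and increase to $F$ and $B$. The same decomposition and the convexity of $f$ and $f'$ show that, on $]0,n]$,
\begin{align}
F^{(j+1)}&\le f(KF^{(j)})+\eta f'(KF^{(j)}),\label{eq:recF}\\
B^{(j+1)}&\le U\cdot KB^{(j)},\qquad\text{where }U:=f'(KF)+\eta f''(KF).\label{eq:recB}
\end{align}

\subsection{The total weight}
The first estimate says that $KF(\ell)$ is not much larger than $h(\eps\ell)$ for large $\ell$.

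\begin{lem}\label{lem:F}
There are $\ell_1,M_0,C\ge1$, depending only on $\mu$, such that for every $M\ge M_0$ and all sufficiently large $n$:
\begin{longlist}
\item $KF\le1$ on $]0,n]$ and $\int_0^nF(\ell)\,d\ell\le Cn$;
\item $U(\ell)\le\exp\big(-\theta-\psi+C(\ell^{-1}+Mv)\big)$ for $\ell\in[\ell_1,n]$.
\end{longlist}
\end{lem}

\begin{proof}
We choose first $\delta>0$ small, then $\ell_1$ and $M_0$ large, and finally $n$ large. In Steps 1 and 2, the constants $c,C$ do not depend on these choices. Put
\[
\omega:=(1+\delta\ell)^{-1},\qquad w:=(1-\Lambda)\omega+Mv,\qquad\overline F:=\varphi(\theta)+w .
\]
Note that $\overline F(0)=1$.

\emph{Step 1: the action of $K$.} Let $m:=(n+n_*)/2$. The function $g(\ell):=\varphi(\eps\ell)+Mv(\ell)$ is a power series with non-negative coefficients on $[0,m]$. Its second divided differences are therefore increasing. For $\ell,y\in[0,n]$ this gives
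\[
g(y)\le g(\ell)+g'(\ell)(y-\ell)+D(y-\ell)^2,\qquad D:=\frac{g(m)-g(\ell)}{(m-\ell)^2}.
\]
The right-hand side is non-negative for $y>n$, and $g'(\ell)\le Dn_*$. So \eqref{eq:mom} yields $\mathsf E[g(Y);Y\le n]\le g(\ell)+CD\ell$. By \eqref{eq:psi} and \eqref{eq:v},
\[
g(m)-g(\ell)\le C\psi+8Mv(n)\le C\psi .
\]
Since $m-\ell\ge(n_*-\ell)/2$, we obtain $D\ell\le C\psi v$.

Moreover, $\omega(y)\le\omega-\delta\omega^2(y-\ell)+\delta^2\omega^2(y-\ell)^2$ for $y\ge0$, whence $\mathsf E[\omega(Y)]\le\omega+3\delta\omega(1-\omega)$. Altogether, there is $C_1=C_1(\mu)$ such that
\begin{equation}\label{eq:Gbar}
\begin{split}
K\overline F+\e^\theta\psi v&\le\overline G:=h(\theta)+\e^\theta(w+\widetilde w),\\
\widetilde w&:=C_1\psi v+3\delta\omega(1-\omega).
\end{split}
\end{equation}

\emph{Step 2: the action of $f$.} We claim that, on $]0,n]$ and for some $c_\delta\in\,]0,1[$,
\begin{equation}\label{eq:super}
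f(\overline G)\le\overline F,\qquad\overline G\le1-c_\delta\min(\ell,1).
\end{equation}

Let $\ell\ge\ell_1$. If $\theta\le\theta_*/2$, then $\psi\ge\theta_*/2$ and so $\delta\omega\le C\delta\psi w$. If $\theta>\theta_*/2$, then $\delta\omega\le1/\ell\le C\eps\le C\psi v$ by \eqref{eq:v}. In both cases,
\[
\widetilde w\le C(\delta+M^{-1})\psi w .
\]
Again by \eqref{eq:v},
\[
\frac w\psi\le\frac1{\delta\eps\ell(n_*-\ell)}+\frac1M\le\zeta:=\frac1{\delta\theta_*}\Big(\frac1{\ell_1}+\frac1{n_*-n}\Big)+\frac1M .
\]
Our choices make $\delta+M^{-1}+\zeta$ as small as we wish. In particular,
\begin{equation}\label{eq:Gh}
\overline G\le h(\theta)+Cw\le(1+\tau)/2\qquad\text{for }\ell\ge\ell_1 .
\end{equation}
Taylor's formula at $h(\theta)$ and $1-\e^{-\psi}\ge c\psi$ now give
\begin{align*}
f(\overline G)&\le\varphi(\theta)+\e^{-\psi}(w+\widetilde w)+Cw^2\\
&\le\overline F-\big(c-C(\delta+M^{-1}+\zeta)\big)\psi w\le\overline F .
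\end{align*}

Let $\ell\le\ell_1$, and put $s:=\Lambda+(1-\Lambda)\omega\le\overline F$. As $n\to\infty$ with the other parameters fixed,
\[
s\le\overline G\le s+3\delta\omega(1-\omega)+O(\eps\ell),
\]
whereas $\omega(1-\omega)\ge\delta\ell/(1+\delta\ell_1)^2$. For small $\delta$ and large $n$, it follows that $1-\overline G\ge(1-\Lambda)(1-\omega)/2$. The function $u-f(u)$ is concave on $[\Lambda,1]$ and positive in the interior, so it is at least $c(u-\Lambda)(1-u)$. Thus
\[
f(\overline G)\le\overline G-c\,\omega(1-\omega)\le s-(c-3\delta)\omega(1-\omega)+O(\eps\ell)\le s .
\]
This proves \eqref{eq:super}. From now on $\delta$ and $\ell_1$ are fixed.

\emph{Step 3: induction.} We have $\int_0^1f'(1-c_\delta\ell)\,d\ell\le1/c_\delta$, even if $f'(1)=\infty$. By \eqref{eq:super}, the integral of $\1_{]0,n]}f'(\overline G)$ with respect to $\Gamma_N$ is therefore at most $C$ for $N\ge1$. It vanishes for $N=0$. With \eqref{eq:v}, we find for large $n$
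\[
\eta K\big(\1_{]0,n]}f'(\overline G)\big)\le C\e^\theta\eps^3\ell\le\e^\theta\psi v .
\]
Clearly $KF^{(0)}\le K\overline F\le\overline G$. If $KF^{(j)}\le\overline G$, then $F^{(j+1)}\le\overline F+\eta\1_{]0,n]}f'(\overline G)$ by \eqref{eq:recF} and \eqref{eq:super}. Hence $KF^{(j+1)}\le\overline G$ by \eqref{eq:Gbar}.

In the limit, $KF\le\overline G\le1$ and $F\le1+\eta f'(\overline G)$ on $]0,n]$, which gives (i). For $\ell\ge\ell_1$, \eqref{eq:Gh} yields $U\le f'(h(\theta))+C(w+\eta)$. Since $f'(h(\theta))=\e^{-\theta-\psi}\ge f'(\Lambda)>0$, this gives (ii).
\end{proof}

\subsection{The cost of reaching zero}
The constant $\kappa$ enters as the cost for the field to descend from $n$ to $0$.

\begin{lem}\label{lem:decay}
One can fix $M\ge M_0$ and $n_0\ge2$ such that Lemma~\ref{lem:F} applies and
\[
B(\ell)+KB(\ell)\le n^C\exp(-\kappa\eps_n^{-1/2})
\]
for all $n\ge n_0$ and all $\ell\in[n-1,n]$.
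\end{lem}

\begin{proof}
\emph{Setup.} We use the variables $r:=\sqrt\ell$ and $R:=\sqrt{n_*}$, and we put
\[
a(r):=\sqrt{\psi(\eps r^2)},\qquad b(r):=\frac1r+\frac1{R-r},\qquad d(r):=2\int_0^ra(u)\,du .
\]
Then $d(R)=\kappa\eps^{-1/2}$. The function $a$ is concave and decreasing on $[0,R]$ with $a(R)=0$, and $a_0:=a(0)$ depends only on $\mu$. For $0<r<R$ and $r'\in[0,R]$, concavity gives
\begin{equation}\label{eq:conc}
a(r)b(r)\ge\frac{a_0}r,\qquad\frac1{r\,a(r)}\le\frac{b(r)}{a_0},\qquad|a(r')-a(r)|\le\frac{a(r)}{R-r}|r'-r| .
\end{equation}
By \eqref{eq:nstar}, for large $n$,
\begin{equation}\label{eq:tip}
M/3\le a(\sqrt n)(R-\sqrt n)\le M/2 .
\end{equation}
Since $a(\sqrt n)\to0$, it follows that $R-\sqrt n\to\infty$. It also follows that $Mv\le M/(R-r)^2\le3ab$ for $r\le\sqrt n$. Lemma~\ref{lem:F}(ii) thus implies
\begin{equation}\label{eq:U}
U\le\exp(-\theta-a^2+Cab)\qquad\text{for }\ell\in[\ell_1,n],
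\end{equation}
with $C$ independent of $M$.

Let $\gamma\ge\theta_*$ be a constant to be chosen. Take $M\ge\max(M_0,12\gamma)$ and then $r_0\ge\sqrt{\ell_1}$ large. By \eqref{eq:conc} and \eqref{eq:tip}, we have $\gamma b\le a/2$ for $\ell\in I:=[r_0^2,n]$ and large $n$. On $I$ we define
\[
\Phi(r):=d(r)-2\gamma\ln r+2\gamma\ln(R-r),\qquad\overline B(\ell):=\sqrt r\,\e^{-\Phi(r)},
\]
and we set $\overline B:=0$ outside $I$. Then $\Phi'=2\alpha$ with $\alpha:=a-\gamma b\in[a/2,a]$.

\emph{$\overline B$ is a strict supersolution.} Let $r^2,r'^2\in I$ and $\xi:=r'-r$. We claim that
\begin{equation}\label{eq:taylor}
\Phi(r')\ge\Phi(r)+2\alpha(r)\xi-D\xi^2,\qquad D:=\frac{2a(r)}{R-r}.
\end{equation}
By \eqref{eq:conc}, the term $d$ contributes an error of at most $D\xi^2/2$. The term $-2\gamma\ln r$ is convex and contributes none. For the last term, $\ln(1+x)\ge x-x^2/(1+x)$ bounds the error by $2\gamma\xi^2/((R-r)(R-r'))$. This is at most $D\xi^2/2$, because $1/(R-r')\le3a(r)/M$ by \eqref{eq:tip}. So \eqref{eq:taylor} holds. Note also that $D\le1/2$ for large $n$.

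Apart from an atom $\e^{-\ell}$ at zero, the kernel of $K$ has the density
\begin{equation}\label{eq:bessel}
k(\ell,\ell')=\e^{-\ell-\ell'}\sum_{N\ge1}\frac{(z\ell)^N\ell'^{N-1}}{N!\,(N-1)!}
=\e^{-\ell-\ell'}\sqrt{z\ell/\ell'}\;I_1\big(2\sqrt{z\ell\ell'}\big).
\end{equation}
The modified Bessel function satisfies
\[
I_1(x)=\frac x\pi\int_{-1}^1\sqrt{1-s^2}\,\e^{xs}\,ds\le\frac{\e^x}{\sqrt{2\pi x}},
\]
as one sees from $1-s^2\le2(1-s)$. With $\ell'=r'^2$ and $2(\sqrt z-1)\le\eps$, we deduce
\[
k(\ell,\ell')\,d\ell'\le z^{1/4}\e^{\theta}\sqrt{r/r'}\;\pi^{-1/2}\e^{-\xi^2+\eps r\xi}\,d\xi .
\]
Together with \eqref{eq:taylor}, a Gaussian integration gives on $I$
\[
K\overline B\le\frac{z^{1/4}\e^\theta}{\sqrt{1-D}}\exp\Big(\frac{(\alpha-\eps r/2)^2}{1-D}\Big)\overline B .
\]
We have $\eps r\le\theta_*/R\le\gamma b\le\alpha$, so $(\alpha-\eps r/2)^2\le\alpha^2\le a^2-\gamma ab$. Moreover, $D+\eps\le Cab$ by \eqref{eq:conc}. Therefore
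\[
K\overline B\le\exp\big(\theta+a^2-(\gamma-C)ab\big)\overline B,
\]
with $C$ independent of $\gamma$ and $M$. In view of \eqref{eq:U} and \eqref{eq:conc}, we can now fix $\gamma$, and with it $M$ and $r_0$, such that
\begin{equation}\label{eq:contr}
K\overline B\le C\overline B,\qquad U\cdot K\overline B\le\e^{-ab}\,\overline B\le\e^{-a_0/R}\,\overline B\qquad\text{on }I .
\end{equation}

\emph{Comparison.} The series in \eqref{eq:bessel} shows that $k(\ell,\ell')\le z\ell\exp(-\ell+2\sqrt{z\ell\ell'})$. By Lemma~\ref{lem:F}(i), we obtain on $I$
\[
K\big(\1_{[0,r_0^2[}F\big)\le Cn\,\e^{-\ell/2}\le n^C\overline B .
\]
Here we used $\overline B\ge R^{-2\gamma}\e^{-2a_0r}$. Suppose that $B^{(j)}\le A\overline B$ on $I$, which is true for $j=0$ and any $A\ge0$. Since $B^{(j)}\le F$ and $U\le C$ on $I$, it follows from \eqref{eq:recB} and \eqref{eq:contr} that
\[
B^{(j+1)}\le(A\e^{-a_0/R}+n^C)\overline B\qquad\text{on }I .
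\]
The induction closes with $A:=n^C/(1-\e^{-a_0/R})$. Hence $B+KB\le n^C\overline B\le n^{C}\e^{-d(r)}$ on $I$. For $\ell\in[n-1,n]$, \eqref{eq:tip} gives $d(r)\ge d(R)-M-2a_0$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:return}}\label{sec:proof}

We write $p_t(x,y):=P_x^\T(X_t=y)$ and
\[
\mathcal I_t:=\E^*_\mu\big[p_t(o,o);\,|\T|=\infty\big]=(1-\Lambda)\,\E_\mu[p_t(o,o)] .
\]
The first lemma is the upper bound on the diagonal.

\begin{lem}\label{lem:diag}
For even $t\ge2$ we have $\mathcal I_t\le t^C\exp(-\frac32\kappa^{2/3}t^{1/3})$.
\end{lem}

\begin{proof}
\emph{Moving to the maximal local time.} Fix an infinite tree $\T$. For a closed walk $(x_0,\dots,x_t=x_0)$ with arbitrary starting point, let $V_x$ be the number of $j<t$ with $x_j=x$. Set $\ell_x:=0$ if $V_x=0$, and give the remaining local times the weight
\begin{equation}\label{eq:nu}
\prod_{x:\,V_x\ge1}\frac{\ell_x^{V_x-1}\e^{-\deg(x)\ell_x}}{(V_x-1)!}\,d\ell_x .
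\end{equation}
Its total mass $\prod_x\deg(x)^{-V_x}$ is the probability of the walk. This defines a measure $\nu$ on pairs of closed walks and fields, which is invariant under cyclic shifts of the walk.

Put $J_{n_0}:=\,]0,n_0]$ and $J_n:=\,]n-1,n]$ for $n>n_0$. Shifting to a time at which the local time is maximal, we get
\begin{equation}\label{eq:shift}
p_t(o,o)=\nu(x_0=o)\le t\sum_{n\ge n_0}\nu\big(\ell_{x_0}\in J_n,\ \max\nolimits_x\ell_x\le n,\ \ell_o>0\big).
\end{equation}

\emph{Identifying the field.} Fix the first step $(x_0,x_1)=(y,y')$. Deleting this edge leaves two trees $S$ and $S'$, which we root at $y$ and $y'$. Let $N_y=N_{y'}=N\ge1$ be the number of steps from $y$ to $y'$. For any other $x$, let $N_x$ be the number of steps to $x$ from its parent in $S$ or $S'$. Then
\[
V_x=N_x+\sum_{u\text{ child of }x}N_u,\qquad N+\sum_{x\ne y,y'}N_x=t/2 .
\]
A closed walk with these crossing numbers corresponds to a choice of the order of the exits at each visited vertex. The only constraints are that the first exit from $y$ leads to $y'$ and that the last exit from each $x\ne y$ leads towards $y$. So the number of such walks is the product over visited $x$ of
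\[
\frac{(V_x-1)!}{(N_x-1)!\,\prod_uN_u!}.
\]
After multiplication by \eqref{eq:nu}, the factor of $x$ becomes $\Gamma_{N_x}(d\ell_x)\prod_u\e^{-\ell_x}\ell_x^{N_u}/N_u!$. Thus the field is distributed according to
\[
\sum_{N\ge1}\iint\Gamma_N(d\ell)\,\Gamma_N(d\ell')\;Q^S_\ell\otimes Q^{S'}_{\ell'},
\]
restricted to $N+\sum_{x\ne y,y'}N_x=t/2$.

In the $n$-th term of \eqref{eq:shift}, we insert $1=z^{-t/2}z^{N+\sum N_x}$ with $z=1+\eps_n$. Then we relax the restriction to finite support and $N\le t$. As $\T$ is infinite, the field has a zero in $S$ or in $S'$. Exactly one of these two trees contains $o$, and $\ell_o>0$. We sum over $(y,y')$ and average with \eqref{eq:reroot}. Since $B_0(\ell)F_1(\ell')+B_1(\ell)F_0(\ell')\le\eta^{-1}B(\ell)F(\ell')$, the $n$-th term contributes at most
\begin{equation}\label{eq:nth}
\frac{z^{-t/2}}\eta\sum_{N=1}^tz^N\int_{J_n}\Gamma_N(d\ell)\int\Gamma_N(d\ell')\,\big(B(\ell)F(\ell')+F(\ell)B(\ell')\big).
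\end{equation}

\emph{Summation.} For $n=n_0$, we use $\sum_{N\ge1}z^N\Gamma_N(d\ell)=z\e^{\eps\ell}d\ell$, $B\le F$ and Lemma~\ref{lem:F}(i). They bound \eqref{eq:nth} by $C\e^{-ct}$.

For $n>n_0$, we use $\Gamma_N(d\ell)\le t\,\e^{-\ell}\ell^N/N!\,d\ell$ on $J_n$. By Lemmas~\ref{lem:F} and~\ref{lem:decay}, \eqref{eq:nth} is at most
\[
\frac{t\,z^{-t/2}}\eta\int_{J_n}(B\cdot KF+F\cdot KB)\,d\ell
\le t\,n^C\exp\Big(-\frac t2\ln(1+\eps_n)-\kappa\eps_n^{-1/2}\Big).
\]
Since $\eps_n\sim\theta_*/n$, the terms with $n>t$ add up to at most $C\e^{-c\sqrt t}$. The exponent of a term with $\eps_n\ge t^{-1/2}$ is at most $-c\sqrt t$. For all other terms, $\frac t2\ln(1+\eps_n)\ge t\eps_n/2-1$. The claim now follows from
\begin{equation}\label{eq:opt}
\min_{E>0}\big(tE/2+\kappa E^{-1/2}\big)=\tfrac32\kappa^{2/3}t^{1/3},
\end{equation}
where the minimum is attained at $E=(\kappa/t)^{2/3}$.
\end{proof}

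We turn to the traps that produce the lower bound. For a finite graph, let $\mathcal E(u)$ be the sum of $(u(x)-u(y))^2$ over all edges, and let $\|u\|^2:=\sum_xu(x)^2$. For $E\in\,]0,1/4]$ we abbreviate
\[
E':=\frac E{2(1-\sqrt E)}=\frac E2+O(E^{3/2}).
\]

\begin{defn}
For a rooted tree $S$, let $\widehat S$ be $S$ with an additional parent $\hat o$ of the root $o$.
\begin{longlist}
\item $\hat p_t^{\,S}$ is the probability that the walk on $\widehat S$, started at $o$, is at $o$ at time $t$ and has not visited $\hat o$.
\item For finite $S$, let $E_{\rm D}(S)$ be the minimum of $\mathcal E(u)/\|u\|^2$ over $u\ne0$ on $\widehat S$ with $u(\hat o)=0$.
\item $S$ is an \emph{$E$-trap} if $|S|\le E^{-2}$ and $E_{\rm D}(S)\le E$. We put $q(E):=\P^*_\mu(\T\text{ is an $E$-trap})$.
\end{longlist}
\end{defn}

\begin{lem}\label{lem:mass}
Let $u$ be a function on a finite connected graph that vanishes at some vertex. If $\mathcal E(u)\le E\|u\|^2$ with $E\in\,]0,1/4]$, then $\mathcal E(u)\le E'\sum_x\deg(x)u(x)^2$.
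\end{lem}

\begin{proof}
Take a spanning tree rooted at a zero of $u$. By the triangle inequality, the sum of $u(x^-)^2$ over its non-root vertices $x$ is at least $(1-\sqrt E)^2\|u\|^2$. Hence
\[
\sum_x\deg(x)u(x)^2\ge\big(1+(1-\sqrt E)^2\big)\|u\|^2\ge2(1-\sqrt E)\|u\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:plant}
For even $t$, $V\ge1$ and $E\in\,]0,1/4]$ we have
\[
\mathcal I_{t+2}\ge\frac cV\,\E^*_\mu\big[\hat p_t^{\,\T};\,|\T|\le V\big]\qquad\text{and}\qquad\mathcal I_{t+2}\ge cE^{10}(1-E')^t\,q(E).
\]
\end{lem}

\begin{proof}
Fix $k\ge2$ with $\mu(k)>0$. With positive probability the root has $k$ children, and the second of them has infinitely many descendants. The subtree $S$ of the first child is then an independent BGWT. Stepping into $S$ and out again gives $p_{t+2}(o,o)\ge\hat p_t^{\,S}/(k|S|)$. This is the first bound.

Let $S$ be an $E$-trap, and let $\beta$ be the largest eigenvalue of the walk on $\widehat S$ killed at $\hat o$. Lemma~\ref{lem:mass} gives $\beta\ge1-E'$. Normalise the positive eigenfunction by $\sum_{x\in S}\deg(x)u(x)^2=1$. Summing the eigenvalue equation with weights $\deg(x)$ yields
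\[
u(o)=(1-\beta)\sum_{x\in S}\deg(x)u(x)\ge1-\beta=\mathcal E(u)\ge\frac{\max u^2}{|S|}\ge\frac1{2|S|^2}.
\]
As $t$ is even, $\hat p_t^{\,S}\ge u(o)^2\beta^t\ge E^8(1-E')^t/4$. The second bound follows from the first with $V=E^{-2}$.
\end{proof}

\begin{lem}\label{lem:trap}
If $\mu(0)>0$, then $E^C\le q(E)\exp(\kappa E^{-1/2})\le E^{-C}$ for all small $E>0$.
\end{lem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:diag} and~\ref{lem:plant} with an even $t=\kappa E^{-3/2}+O(1)$. It remains to prove the lower bound.

\emph{The profile.} Let $y$ solve $y'=\sqrt{\psi(y^2)}$ with $y(0)=0$. By \eqref{eq:psi}, it reaches $\sqrt{\theta_*}$ at a finite time $s_*$. We have $y''=y\,\psi'(y^2)$ on $[0,s_*[$ and $y'(s_*)=0$. A substitution and an integration by parts give
\[
\int_0^{s_*}\psi(y^2)\,ds=\int_0^{s_*}y'^2\,ds=\int_0^{s_*}y^2|\psi'(y^2)|\,ds=\frac\kappa2 .
\]
Put $L:=\lceil s_*E^{-1/2}\rceil$, $\theta_i:=y(is_*/L)^2$ and $H:=\kappa L/(2s_*)$. Then $\theta_L=\theta_*$, $\theta_1\ge cL^{-2}$ and $2H\le\kappa E^{-1/2}+C$. The first integrand is decreasing and the third is increasing. Comparing sums with integrals, and using the Cauchy--Schwarz inequality for the second integral, we find
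\begin{equation}\label{eq:sums}
\sum_{i=1}^{L-1}\psi(\theta_i)\le H,\qquad\sum_{i=1}^L\big(\sqrt{\theta_i}-\sqrt{\theta_{i-1}}\big)^2\le EH,\qquad\sum_{i=1}^{L-1}\theta_i|\psi'(\theta_i)|\le H .
\end{equation}

\emph{Decorated paths.} Consider a descending path $o=x_1,\dots,x_L$ in a finite tree $\T$. Deleting its edges leaves components of sizes $m_1,\dots,m_L$. The test function that equals $\sqrt{\theta_i}$ on the $i$-th component shows that $E_{\rm D}(\T)\le E$ whenever $\sum_{i\le L}\theta_im_i\ge H$.

With the coefficients of \eqref{eq:cm}, the expected number of paths with given sizes is $\P^*_\mu(|\T|=m_L)\prod_{i<L}c_{m_i}$. We write
\[
c_m=\e^{-\psi(\theta_i)-\theta_im}\rho_i(m),
\]
where $\rho_i$ is a probability measure with mean $|\psi'(\theta_i)|$. Under $\bigotimes_{i<L}\rho_i$, the sum $W:=\sum_{i<L}\theta_im_i$ has mean at most $H$. By Markov's inequality, $W\le H+1$ with probability at least $1/(H+1)$.

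For each $(m_i)_{i<L}$ with $W\le H+1$, choose $m_L$ such that \eqref{eq:otter} applies and $H\le W+\theta_*m_L\le H+C$. The tree then has at most $(H+C)/\theta_1\le E^{-2}$ vertices for small $E$, so it is an $E$-trap. By \eqref{eq:sums}, the expected number of these paths is at least $cL^{-5/2}\e^{-2H}$. A trap contains at most $E^{-2}$ of them, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
It suffices to consider large $t$, since $C$ can be increased.

\emph{Lower bound.} Let $E:=(\kappa/t)^{2/3}$. If $\mu(0)>0$, then \eqref{eq:lower} follows from Lemmas~\ref{lem:plant} and~\ref{lem:trap} and from \eqref{eq:opt}, because $(1-E')^t\ge c\,\e^{-tE/2}$.

If $\mu(0)=0$, put $L:=\lceil\pi/(2\sqrt E)\rceil$. With probability $\mu(1)^L\ge c\exp(-\kappa E^{-1/2})$, the generations $0,\dots,L$ form a path. The walk killed in generation $L$ has the eigenfunction $j\mapsto\cos(\pi j/(2L))$ with eigenvalue $\cos(\pi/(2L))\ge1-E/2$. On this event $p_t(o,o)\ge(1-E/2)^t/(2L)$, and \eqref{eq:opt} again gives \eqref{eq:lower}.

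\emph{Upper bound.} By Lemma~\ref{lem:diag}, we may assume $x\ne o$. Let $\T$ be infinite with $x\in\T$, and let $u$ be the largest even number not exceeding $t-1$. Write $\varrho_y$ for the spectral measure of the transition operator at the vertex $y$, a probability measure on $[-1,1]$. Define $\beta\ge0$ by
\[
\beta^{t-1}:=\max_{y\in\{o,x^-,x\}}\int|s|^{t-1}\varrho_y(ds)\le p_u(o,o)+p_u(x^-,x^-)+p_u(x,x).
\]
For $0\le j\le t-1$, reversibility and the inequalities of Cauchy--Schwarz and Jensen give $p_j(o,x^-)/\deg(x^-)\le\beta^j$ and $p_j(x,x)\le\beta^j$. Decomposing at the first visit to $x$, we obtain
\[
p_t(o,x)\le\sum_{j=0}^{t-1}\frac{p_j(o,x^-)}{\deg(x^-)}\,p_{t-1-j}(x,x)\le t\beta^{t-1}.
\]

It remains to average $p_u(y,y)$ for a fixed label $y$. On a closed walk of length $u$ through $y$, the vertex closest to the root is one of at most $u$ ancestors of $y$, counting $y$ itself. We shift the walk cyclically to this vertex, which costs a factor $u$. By the branching property,
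\[
\E^*_\mu\big[p_u(y,y);\,y\in\T,\,|\T|=\infty\big]\le u\,\mathcal I_u+u^2\,\E^*_\mu\big[\hat p_u^{\,\T}\big].
\]
On infinite trees we use $\hat p_u^{\,\T}\le p_u(o,o)$. On finite trees we use \eqref{eq:tail} if $|\T|>u$ and Lemma~\ref{lem:plant} otherwise. This gives
\[
\E^*_\mu\big[\hat p_u^{\,\T}\big]\le\mathcal I_u+\e^{-\theta_*u}+Cu\,\mathcal I_{u+2},
\]
and Lemma~\ref{lem:diag} implies \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lifshits}}\label{sec:lifshits}

For $\mu=\Poi(\lambda)$ with $\lambda>1$, we have $\e^{-\psi}=\lambda h$ and $\ln h=\theta+\lambda(h-1)$. Hence $\theta+\psi+\e^{-\psi}=\lambda-\ln\lambda$, and \eqref{eq:kappa} becomes $\kappa=A_\lambda/2$.

Conditioned on extinction, this tree is a $\Poi(\lambda\Lambda)$-BGWT. The map $\lambda\mapsto\lambda\Lambda$ sends $]1,\infty[$ onto $]0,1[$ and preserves $\lambda-\ln\lambda$. So Lemma~\ref{lem:trap} shows that, for every $\lambda\ne1$ and small $E$, the trap probability of the $\Poi(\lambda)$-BGWT satisfies
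\begin{equation}\label{eq:qpoi}
E^C\le q(E)\exp\big(\tfrac12A_\lambda E^{-1/2}\big)\le E^{-C}.
\end{equation}

The following lemma explains the factor $2$. We call an edge of a finite tree \emph{double} if both components left by its removal, rooted at its end points, satisfy $E_{\rm D}\le E$.

\begin{lem}\label{lem:double}
If the Laplacian of a finite tree has an eigenvalue in $]0,E]$, then the tree has a double edge.
\end{lem}

\begin{proof}
Suppose that there is no double edge. Orient each edge away from a side with $E_{\rm D}>E$. Some vertex $y$ has no outgoing edge, so all branches at $y$ have $E_{\rm D}>E$. Then $\mathcal E(u)>E\|u\|^2$ for all $u\ne0$ with $u(y)=0$. By the min-max principle, $0$ is the only eigenvalue in $[0,E]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifshits}]
\emph{Subcritical case.} The Poisson tree is unimodular \cite{AL}. For $\lambda<1$, this means that its root is uniformly distributed given the unrooted tree. By \eqref{eq:dos},
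\[
\sigma_\lambda(\,]0,E])=\E^*_{\Poi(\lambda)}\big[n_E(\T)/|\T|\big],
\]
where $n_E(\T)$ counts the eigenvalues of $\Delta_\T$ in $]0,E]$.

Suppose that the root has exactly two children and that both carry $E$-traps. The two minimisers have disjoint, non-adjacent supports, so $n_E\ge1$. Hence $\sigma_\lambda(\,]0,E])\ge cE^2q(E)^2$.

Conversely, Lemma~\ref{lem:double} and the uniformity of the root give
\begin{align*}
\P^*_{\Poi(\lambda)}\big(n_E\ge1,\,|\T|\le E^{-2}\big)
&\le E^{-2}\,\E^*_{\Poi(\lambda)}\big[\#\{\text{double edges at }o\};\,|\T|\le E^{-2}\big]\\
&\le\lambda E^{-2}q(E)^2 .
\end{align*}
The last step is Mecke's formula for the Poisson number of subtrees at the root. Trees with more than $E^{-2}$ vertices have probability at most $C\exp(-cE^{-2})$ by \eqref{eq:tail} and duality. The claim follows from \eqref{eq:qpoi}.

\emph{Supercritical case.} For $\lambda>1$ we decompose
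\[
\sigma_\lambda=\Lambda\sigma_{\lambda\Lambda}+(1-\Lambda)\sigma^\infty,\qquad\sigma^\infty:=\E_{\Poi(\lambda)}\big[\langle\delta_o,\1_\bullet(\Delta_\T)\delta_o\rangle\big].
\]
By the subcritical case, the first term gives $]0,E]$ a mass of at most $E^{-C}\exp(-A_\lambda E^{-1/2})$, which is negligible. Infinite trees have no square-summable constant function, so $\sigma^\infty(\{0\})=0$. It remains to estimate $\sigma^\infty([0,E])$.

Let $\widetilde\sigma^\infty$ be the analogue of $\sigma^\infty$ for the normalised Laplacian $\widetilde\Delta$. The giant cluster of $\mathcal G(N,\lambda/N)$ converges locally to the tree with law $\P_{\Poi(\lambda)}$. The averaged empirical eigenvalue distributions of $\Delta$ and $\widetilde\Delta$ on the giant cluster converge weakly to $\sigma^\infty$ and $\widetilde\sigma^\infty$. For both facts, see \cite[Sect.~5]{HMT} and \cite[Thms.~2.28, 2.32, 2.34]{Hofstad}.

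For the upper bound we sharpen the comparison in \cite[Lemma~5.1]{HMT}. Suppose that $\Delta$ has $j$ eigenvalues in $[0,E]$ on a finite connected graph. Lemma~\ref{lem:mass} applies on a subspace of dimension $j-1$, so $\widetilde\Delta$ has at least $j-1$ eigenvalues in $[0,E']$. Weak convergence and right-continuity in $E$ yield, for every even $t$,
\[
\sigma^\infty([0,E])\le\widetilde\sigma^\infty([0,E'])\le(1-E')^{-t}\,\E_{\Poi(\lambda)}[p_t(o,o)].
\]
With $t=\kappa E^{-3/2}+O(1)$, Theorem~\ref{thm:return} bounds the right-hand side by $E^{-C}\exp(-\kappa E^{-1/2})$.

For the lower bound, consider a connected graph with more than $2E^{-2}$ vertices. Call an induced subtree \emph{pendant} if it has a single boundary edge and is an $E$-trap when rooted at that edge. Two pendant subtrees are either nested, or disjoint and non-adjacent, since otherwise their union would be the whole graph. Each of them contains at most $E^{-2}$ pendant subtrees. Using the minimisers of the maximal ones as test functions, we see that the number of eigenvalues of $\Delta$ in $[0,E]$ is at least $E^2$ times the number of pendant subtrees.

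Being the outer end point of the boundary edge of a pendant subtree is a local property of a vertex. Under $\P_{\Poi(\lambda)}$, the root has this property with probability at least $c\,q(E)$. Passing to the limit along the giant cluster, we obtain $\sigma^\infty([0,E])\ge cE^2q(E)$. Now \eqref{eq:qpoi} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agmon} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{AdR} E.~A\"id\'ekon and L.~de Raph\'elis, Scaling limit of the recurrent biased random walk on a Galton--Watson tree, \emph{Probab. Theory Relat. Fields} \textbf{169}, 643--666 (2017).
\bibitem{AL} D.~Aldous and R.~Lyons, Processes on unimodular random networks, \emph{Electron. J. Probab.} \textbf{12}, 1454--1508 (2007).
\bibitem{BR} A.~J.~Bray and G.~J.~Rodgers, Diffusion in a sparsely connected space: a model for glassy relaxation, \emph{Phys. Rev. B} \textbf{38}, 11461--11470 (1988).
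\bibitem{Dwass} M.~Dwass, The total progeny in a branching process and a related random walk, \emph{J. Appl. Probab.} \textbf{6}, 682--686 (1969).
\bibitem{HMT} M.~Heydenreich, P.~M\"uller and S.~Terveer, Return probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics of sparse Erd\H{o}s--R\'enyi random graphs, arXiv:2603.00344 (2026).
\bibitem{Hofstad} R.~van der Hofstad, \emph{Random graphs and complex networks, Vol.~2}, Cambridge University Press, 2024.
\bibitem{KKS} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} \textbf{30}, 145--168 (1975).
\bibitem{KKM} O.~Khorunzhiy, W.~Kirsch and P.~M\"uller, Lifshitz tails for spectra of Erd\H{o}s--R\'enyi random graphs, \emph{Ann. Appl. Probab.} \textbf{16}, 295--309 (2006).
\bibitem{MS} P.~M\"uller and J.~Stern, On the return probability of the simple random walk on Galton--Watson trees, \emph{Electron. J. Probab.} \textbf{30}, no.~10, 1--23 (2025).
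\bibitem{Piau} D.~Piau, Th\'eor\`eme central limite fonctionnel pour une marche au hasard en environnement al\'eatoire, \emph{Ann. Probab.} \textbf{26}, 1016--1040 (1998).
\bibitem{SDM} A.~N.~Samukhin, S.~N.~Dorogovtsev and J.~F.~F.~Mendes, Laplacian spectra of, and random walks on, complex networks: are scale-free architectures really important?, \emph{Phys. Rev. E} \textbf{77}, 036115 (2008); arXiv:0706.1176.
\bibitem{Virag} B.~Vir\'ag, Anchored expansion and random walk, \emph{Geom. Funct. Anal.} \textbf{10}, 1588--1605 (2000).
\end{thebibliography}

\end{document}
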